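\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\frac{1}{2}}

\title{{\bf Low-degree cohomologies of grading-restricted vertex algebras:\\
a short proof and a correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a grading-restricted vertex algebra $V$ and a module $W$ for it.
We give a short proof of Huang's description of $H^{1}_{m}(V,W)$,
$H^{2}_{\half}(V,W)$ and $H^{2}_{\half}(V,V)$ by derivations, square-zero
extensions and first order deformations. In degree two, the proof rests on one
lemma about Laurent series in one variable. The degree two statements need a
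correction: $H^{2}_{\half}(V,W)$ classifies exactly the extensions that have a
linear section commuting with $L(0)$ and $L(-1)$. The original proof assumes such a
section tacitly. We show that it exists whenever $\ker L_{V}(-1)=\C\one$, and
that the uncorrected statements fail for a three-dimensional $V$.
\end{abstract}

\section{Introduction}

This paper concerns the cohomologies $H^{1}_{m}(V,W)$, $m\in\Z_{+}$, and
$H^{2}_{\half}(V,W)$, which Huang constructed in \cite{H1} and interpreted in
\cite{H2}. Their definitions are recalled in Sections 2 and 3.

We write $D$ for $L(-1)$ and $z_{ij}$ for $z_{i}-z_{j}$. A grading-restricted
vertex algebra is a space $V=\coprod_{n\in\Z}V_{(n)}$, with
$\dim V_{(n)}<\infty$ and $V_{(n)}=0$ for $n\ll0$, together with a map
$Y:V\otimes V\to V((x))$ and a vacuum $\one\in V_{(0)}$. The axioms are the
identity property $Y(\one,x)=1$, the creation property
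$Y(a,x)\one=a+xDa+\cdots$ (which defines $D$), the formulas
\begin{gather}
[L(0),Y(a,x)]=Y(L(0)a,x)+x\tfrac{d}{dx}Y(a,x),\label{L0}\\
\tfrac{d}{dx}Y(a,x)=Y(Da,x)=[D,Y(a,x)],\label{D}
\end{gather}
and duality for every triple of vectors. {\it Duality for
$(a_{1},a_{2},a_{3})$} means that, for each $a'$ in the graded dual, the series
\begin{gather*}
\langle a',Y(a_{1},z_{1})Y(a_{2},z_{2})a_{3}\rangle,\qquad
\langle a',Y(a_{2},z_{2})Y(a_{1},z_{1})a_{3}\rangle,\\
\langle a',Y(Y(a_{1},z_{12})a_{2},z_{2})a_{3}\rangle
\end{gather*}
converge absolutely to the same element of
$\C[z_{1}^{\pm1},z_{2}^{\pm1},z_{12}^{-1}]$ on $|z_{1}|>|z_{2}|>0$, on
$|z_{2}|>|z_{1}|>0$ and on $|z_{2}|>|z_{12}|>0$, respectively.

Modules are the grading-restricted generalized modules of \cite{H1}. They carry
operators $L(0)$ and $D$ with $[L(0),D]=D$, and they satisfy the identity
property, (\ref{L0}), (\ref{D}) and duality. A linear map is
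{\it grading-preserving} if it commutes with $L(0)$. When we discuss extensions,
$W$ is $\Z$-graded by finite-dimensional eigenspaces of $L(0)$, as the kernel of
an extension must be.

A {\it derivation} from $V$ to $W$ is a grading-preserving linear map $g$ such
that
\begin{equation}\label{der}
g(Y(u,x)v)=Y(u,x)g(v)+e^{xD}Y(v,-x)g(u)\qquad(u,v\in V).
\end{equation}

\begin{thm}\label{first}
For every $V$-module $W$ and every $m\in\Z_{+}$, the space of derivations from
$V$ to $W$ is isomorphic to $H^{1}_{m}(V,W)$.
\end{thm}

\begin{defn}
A {\it square-zero extension of $V$ by $W$} is a surjective homomorphism
$p:\Lambda\to V$ of grading-restricted vertex algebras with $Y(a,x)b=0$ for
$a,b\in\ker p$, together with an identification of the $V$-module $\ker p$ with
$W$. An {\it equivalence} of extensions is an isomorphism that induces the
identity on $W$ and on $V$. A {\it section} is a grading-preserving linear map
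$s:V\to\Lambda$ with $ps=1_{V}$. The extension is {\it $D$-split} if some
section commutes with $D$.
\end{defn}

The main theorem is the following.

\begin{thm}\label{main}
For every grading-restricted vertex algebra $V$ and every $\Z$-graded $V$-module
$W$, there is a canonical bijection from $H^{2}_{\half}(V,W)$ to the set of
equivalence classes of $D$-split square-zero extensions of $V$ by $W$.
\end{thm}

\begin{defn}
A {\it first order deformation of $V$} is a map $Y_{t}=Y+t\Psi$, with
$\Psi:V\otimes V\to V((x))$ linear, that satisfies (\ref{L0}), duality, and the
identity and creation properties for $\one$, all modulo $t^{2}$. Two
deformations are {\it equivalent} if, for some grading-preserving $g:V\to V$,
the map $1+tg$ carries one to the other modulo $t^{2}$. A deformation
{\it fixes $D$} if $\Psi(v,x)\one=0$ for all $v$.
\end{defn}

\begin{thm}\label{deform}
Up to equivalence, first order deformations of $V$ correspond bijectively to
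square-zero extensions of $V$ by $V$. An extension is $D$-split exactly when the
corresponding class contains a deformation that fixes $D$.
\end{thm}

Together, Theorems \ref{main} and \ref{deform} give:

\begin{thm}\label{cor}
The space $H^{2}_{\half}(V,V)$ classifies, up to equivalence, the first order
deformations of $V$ that fix $D$.
\end{thm}

Theorems 1.4 and 1.8 of \cite{H2} are Theorems \ref{main} and \ref{cor} without
the conditions on $D$. We do not prove them in that form for all $V$, because in
that form they are false. The proof in \cite{H2} uses the equality
$L_{V\oplus W}(-1)=L_{V}(-1)\oplus L_{W}(-1)$ just before its formula (3.3), and
so it treats only $D$-split extensions. The next result shows that this is often
no restriction, but sometimes is.

\begin{thm}\label{split}
{\rm(a)} If $\ker L_{V}(-1)=\C\one$, every square-zero extension of $V$ is
$D$-split. For such $V$, therefore, $H^{2}_{\half}(V,W)$ classifies all
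square-zero extensions and $H^{2}_{\half}(V,V)$ classifies all first order
deformations. This applies to every vertex operator algebra with
$V_{(0)}=\C\one$.

{\rm(b)} There is a three-dimensional $V$ with $H^{2}_{\half}(V,V)=0$ that has
two inequivalent square-zero extensions by $V$, and hence two inequivalent first
order deformations.
\end{thm}

We now compare the proof with earlier ones. In \cite{H2}, the properties of a
cocycle are derived one at a time from an extension, and the converse is left as
a reversal of that computation. The converse also needs a normalization of the
cocycle, which was supplied in \cite{H3}. Johnson and Qi \cite{JQ} extend the
results to superalgebras. Liberati \cite{L} gives a shorter argument for a
different, formal, second cohomology. His cochains are normalized by definition,
his axioms are skew-symmetry and weak associativity, and he quotes from
\cite{LL} that the trivial extension $V\oplus W$ is a vertex algebra. Reaching
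$H^{2}_{\half}$ by that route takes four further results: the theorem on the
trivial extension, the equivalence of the two systems of axioms, a comparison of
the formal and analytic cocycle conditions, and the normalization. In our proof,
Lemma \ref{center} does the work of the first three. No cocycle is normalized,
because the vacuum of the extension is allowed to depend on the cocycle.

Several of the ideas come from earlier work. The outline, including the lifting
of the unit, is the classical one for commutative algebras (see \cite{Ha}). The
passage (\ref{dict}) between one and two variables occurs in \cite{H2}, and the
form of $1$-cochains used in Section 2 is recorded in \cite{KQ}. Proving
convergence by means of a scaling parameter is a device from
\cite[Proposition 2.8]{H1}. Lemma \ref{duality} is an analytic form of the
symmetry of the Jacobi identity under permutations \cite{FHL}, and it is well
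known that skew-symmetry and associativity imply commutativity (see
\cite{LL,R}). Bakalov, De Sole, Heluani and Kac treat the whole multiplication as
a $2$-cochain in their operadic cohomology of non-unital vertex algebras. The
$D$-split condition already appears in their extension theorem
\cite[Theorem 7.6]{BDHK}.

The only result we quote is the rationality of products of vertex operators,
which is used to identify the $1$-cochains. Sections 2, 3, 4 and 5 contain the
proofs of Theorems \ref{first}, \ref{main}, \ref{deform} and \ref{split}, in
this order.

\section{First cohomologies and derivations}

Here we identify the $1$-cochains and their coboundaries, and deduce Theorem
\ref{first}.

Let $\overline{W}=\prod_{r}W_{(r)}$, with projections $P_{r}$, and let
$R_{n}=\C[z_{1},\dots,z_{n}][z_{ij}^{-1}:i<j]$. Let
$\widetilde{W}_{z_{1},\dots,z_{n}}$ be the space of $\overline{W}$-valued
functions of distinct points $z_{1},\dots,z_{n}$ whose pairing with each
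$w'\in W'$ lies in $R_{n}$. As in \cite{H1}, $E(\cdot)$ denotes the
$\overline{W}$-valued rational function to which a series converges.

An element of $C^{1}_{m}(V,W)$ is a linear map
$\Gamma:V\to\widetilde{W}_{z_{1}}$ that satisfies
\[
\partial_{z_{1}}\Gamma(v;z_{1})=\Gamma(Dv;z_{1})=D\Gamma(v;z_{1}),\qquad
z^{L(0)}\Gamma(v;z_{1})=\Gamma(z^{L(0)}v;zz_{1})
\]
and is composable with $m$ vertex operators. The displayed conditions say
exactly that $\Gamma(v;z_{1})=e^{z_{1}D}g(v)$ for a grading-preserving map
$g:V\to W$ commuting with $D$.

Composability is then automatic. With $n=m+1$, it asks that
\begin{gather*}
\sum_{r}\langle w',\Gamma(P_{r}E(Y(v_{1},z_{1}-\zeta)\cdots
Y(v_{n},z_{n}-\zeta)\one);\zeta)\rangle,\\
\sum_{r}\langle w',E(Y(v_{1},z_{1})\cdots Y(v_{m},z_{m})
P_{r}\Gamma(v_{n};z_{n}))\rangle
\end{gather*}
converge absolutely, the second for $|z_{n}|<|z_{1}|,\dots,|z_{m}|$, to elements
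of $R_{n}$ whose pole order at $z_{i}=z_{j}$ is bounded in terms of $v_{i}$ and
$v_{j}$. We use the rationality of products \cite[Section 3.5]{FHL}: for $u$ in
$V$ or $W$, the matrix coefficients of $Y(v_{1},z_{1})\cdots Y(v_{m},z_{m})u$
converge absolutely on $|z_{1}|>\dots>|z_{m}|>0$ to rational functions with
poles only at $z_{i}=z_{j}$ and $z_{i}=0$, of orders bounded in terms of
$(v_{i},v_{j})$ and $(v_{i},u)$, respectively. Put
\[
G(u)=e^{z_{n}D}E(Y(v_{1},z_{1n})\cdots Y(v_{m},z_{mn})u).
\]
By (\ref{D}), the first series is a finite sum equal to
$\langle w',gG(v_{n})\rangle$, and the second is the Taylor series in $z_{n}$ of
$\langle w',G(g(v_{n}))\rangle$. So both converge as required.

Thus, for every $m$, we may identify $C^{1}_{m}(V,W)$ with the space $C^{1}$ of
grading-preserving maps $g:V\to W$ that commute with $D$. The coboundary of
$\Gamma$ is defined as
\[
E(Y(u,z_{1})\Gamma(v;z_{2}))-E(\Gamma(Y(u,z_{12})v;z_{2}))
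+E(Y(v,z_{2})\Gamma(u;z_{1})).
\]
By (\ref{D}), it equals
\begin{equation}\label{delta}
\begin{split}
(\delta g)(u,v;z_{1},z_{2})={}&e^{z_{2}D}Y(u,z_{12})g(v)
-g\bigl(e^{z_{2}D}Y(u,z_{12})v\bigr)\\
&+e^{z_{1}D}Y(v,z_{21})g(u).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{first}]
The coboundary operator of \cite{H1} is zero in degree $0$, so $H^{1}_{m}(V,W)$
is the kernel of $\delta$ on $C^{1}$. Multiplying (\ref{delta}) by
$e^{-z_{2}D}$ shows that $\delta g=0$ is the equation (\ref{der}). It remains to
see that every derivation $g$ commutes with $D$. Taking $u=v=\one$ in
(\ref{der}) gives $g(\one)=0$. Taking only $v=\one$ then gives
$g(e^{xD}u)=e^{xD}g(u)$.
\end{proof}

\section{Second cohomologies and $D$-split extensions}

This section proves Theorem \ref{main}. We first write the duality axiom in the
same form as the cocycle condition.

Let $A$ and $B$ be grading-restricted $\Z$-graded spaces, each with an operator
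$D$ of weight $1$. Let $\mathcal{P}(A,B)$ be the space of bilinear maps
$\mu:A\times A\to\widetilde{B}_{z_{1},z_{2}}$ such that
\begin{gather}
\begin{gathered}
\partial_{z_{1}}\mu(a,b)=\mu(Da,b),\qquad\partial_{z_{2}}\mu(a,b)=\mu(a,Db),\\
(\partial_{z_{1}}+\partial_{z_{2}})\mu(a,b)=D\mu(a,b),
\end{gathered}\label{p1}\\
z^{L(0)}\mu(a,b;z_{1},z_{2})=\mu(z^{L(0)}a,z^{L(0)}b;zz_{1},zz_{2}),\label{p2}\\
\mu(a,b;z_{1},z_{2})=\mu(b,a;z_{2},z_{1}).\label{p3}
\end{gather}
We call an element of $\mathcal{P}(A,A)$ a {\it product} on $A$.

The formulas
\begin{equation}\label{dict}
Y(a,z)b=\mu(a,b;z,0),\qquad\mu(a,b;z_{1},z_{2})=e^{z_{2}D}Y(a,z_{12})b
\end{equation}
match the maps $\mu$ satisfying (\ref{p1}) and (\ref{p2}) with the maps
$Y:A\otimes A\to B((x))$ satisfying (\ref{L0}) and (\ref{D}). Indeed, the last
equation of (\ref{p1}) integrates to the second formula of (\ref{dict}), and the
other two equations then become (\ref{D}). Both (\ref{p2}) and (\ref{L0}) say
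that the coefficient of $x^{n}$ in $Y(a,x)b$ has weight
$\mathrm{wt}\,a+\mathrm{wt}\,b+n$. Since weights are bounded below, this gives
lower truncation in one direction and rationality in the other.

Under (\ref{dict}), the symmetry (\ref{p3}) becomes skew-symmetry,
\begin{equation}\label{skew}
Y(a,x)b=e^{xD}Y(b,-x)a.
\end{equation}
In a vertex algebra $Y(c,x)\one=e^{xD}c$, so duality for $(a,b,\one)$ and
$(b,a,\one)$ gives (\ref{p3}). Thus the vertex operator map of a vertex algebra
corresponds to a product.

Fix any product $\mu$ on $A$, homogeneous vectors $a_{1},a_{2},a_{3}\in A$ and
$a'\in A'$. For $\{i,j,k\}=\{1,2,3\}$, consider the series that represents the
bracketing $a_{i}(a_{j}a_{k})$,
\[
S_{i}=\sum_{r}\bigl\langle a',\mu\bigl(a_{i},
P_{r}\,\mu(a_{j},a_{k};z_{j}-\zeta,z_{k}-\zeta);z_{i},\zeta\bigr)\bigr\rangle,
\]
on the region $U_{i}$ where $z_{j}\ne z_{k}$ and
$|z_{i}-\zeta|>\max(|z_{j}-\zeta|,|z_{k}-\zeta|)$. By (\ref{p3}), the order of
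$j$ and $k$ does not matter. We say that {\it $S_{i}$ has sum $F$} if
$F\in R_{3}$ and $S_{i}$ converges absolutely to $F(z_{1},z_{2},z_{3})$ on all
of $U_{i}$. The key lemma says that the position of $\zeta$ is irrelevant.

\begin{lemma}\label{center}
Fix $F\in R_{3}$ and complex numbers $\alpha\ne\beta$. Suppose that $S_{i}$
converges absolutely to $F$ at the points of $U_{i}$ where
$z_{j}=\zeta+\tau\alpha$ and $z_{k}=\zeta+\tau\beta$ for some $\tau$. Then
$S_{i}$ has sum $F$. In particular, it suffices to check convergence to $F$ at
the points where $\zeta=z_{k}$.
\end{lemma}

\begin{proof}
Take $(i,j,k)=(1,2,3)$. Expand at $x=0$:
\[
Y(a_{2},x)a_{3}=\sum_{n\ge n_{0}}c_{n}x^{n},\qquad
F(z_{1},y+x,y)=\sum_{n\ge n_{0}}F_{n}(z_{1},y)x^{n}.
\]
Put $f_{n}(z_{1},y)=\langle a',\mu(a_{1},c_{n};z_{1},y)\rangle$. At the points
in question, $P_{r}$ is applied to
$e^{\tau\beta D}\sum_{n}c_{n}\tau^{n}(\alpha-\beta)^{n}$, and it selects one
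power of $\tau$. So, by (\ref{p1}), $S_{1}$ is term by term the series
\begin{equation}\label{tau}
\sum_{N\ge n_{0}}\tau^{N}\sum_{n=n_{0}}^{N}(\alpha-\beta)^{n}\,
\frac{(\beta\partial_{\zeta})^{N-n}}{(N-n)!}\,f_{n}(z_{1},\zeta).
\end{equation}
For fixed $z_{1}\ne\zeta$, the values of $\tau$ that give points of $U_{1}$ form
the punctured disc $0<|\tau|\max(|\alpha|,|\beta|)<|z_{1}-\zeta|$. The function
$F(z_{1},\zeta+\tau\alpha,\zeta+\tau\beta)$ is holomorphic on this disc.
Substituting $x=\tau(\alpha-\beta)$ and $y=\zeta+\tau\beta$ shows that its
Laurent series is (\ref{tau}) with $F_{n}$ in place of $f_{n}$.

Hence the hypothesis holds if and only if these two Laurent series have the same
coefficients for all $z_{1}\ne\zeta$. The coefficient of $\tau^{N}$ in
(\ref{tau}) is $(\alpha-\beta)^{N}f_{N}$ plus terms involving only $f_{n}$ with
$n<N$. By induction, the hypothesis is therefore equivalent to $f_{n}=F_{n}$ for
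all $n$. This condition does not involve $\alpha$ or $\beta$. So the hypothesis
holds for all pairs $\alpha\ne\beta$, and these pairs account for every point of
$U_{1}$.
\end{proof}

\begin{lemma}\label{duality}
Duality holds for $(a_{1},a_{2},a_{3})$ if and only if, for every $a'$, the
series $S_{1}$, $S_{2}$, $S_{3}$ have a common sum. In particular, duality for a
triple implies duality for each of its permutations.
\end{lemma}

\begin{proof}
Put $\zeta=z_{3}$ in $S_{1}$ and $S_{2}$, and $\zeta=z_{2}$ in $S_{3}$. By Lemma
\ref{center} this loses nothing. By (\ref{p3}) and (\ref{dict}), the three
series and their regions become
\begin{align*}
&\langle a',e^{z_{3}D}Y(a_{1},z_{13})Y(a_{2},z_{23})a_{3}\rangle,
&&|z_{13}|>|z_{23}|>0,\\
&\langle a',e^{z_{3}D}Y(a_{2},z_{23})Y(a_{1},z_{13})a_{3}\rangle,
&&|z_{23}|>|z_{13}|>0,\\
&\langle a',e^{z_{3}D}Y(Y(a_{1},z_{12})a_{2},z_{23})a_{3}\rangle,
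&&|z_{23}|>|z_{12}|>0.
\end{align*}
If they have a common sum, setting $z_{3}=0$ gives duality. The converse holds
because $a'\circ e^{z_{3}D}$ is a polynomial in $z_{3}$ with coefficients in
$A'$.
\end{proof}

From now on $A=V\oplus W$, with $L(0)$ and $D$ acting on each summand. Define a
product $\mu_{0}$ on $A$ as follows. On $V\times V$ and $V\times W$ it comes
from the given vertex operators by (\ref{dict}). On $W\times V$ it is determined
by (\ref{p3}), and on $W\times W$ it is zero.

In this notation, the definition in \cite{H1} reads as follows. The space
$C^{2}_{\half}(V,W)$ consists of those $\Phi\in\mathcal{P}(V,W)$ for which the
series
\begin{align}
\sum_{r}\bigl\langle w',\;
&\mu_{0}(v_{1},P_{r}\Phi(v_{2},v_{3};z_{2}-\zeta,z_{3}-\zeta);z_{1},\zeta)
\notag\\[-2ex]
&+\Phi(v_{1},P_{r}\mu_{0}(v_{2},v_{3};z_{2}-\zeta,z_{3}-\zeta);z_{1},\zeta)
\bigr\rangle,\label{left}\\
\sum_{r}\bigl\langle w',\;
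&\mu_{0}(P_{r}\Phi(v_{1},v_{2};z_{1}-\zeta,z_{2}-\zeta),v_{3};\zeta,z_{3})
\notag\\[-2ex]
&+\Phi(P_{r}\mu_{0}(v_{1},v_{2};z_{1}-\zeta,z_{2}-\zeta),v_{3};\zeta,z_{3})
\bigr\rangle\label{right}
\end{align}
converge absolutely to elements of $R_{3}$, on $U_{1}$ and $U_{3}$ respectively,
for all $v_{1},v_{2},v_{3}\in V$ and $w'\in W'$.\footnote{In \cite{H1} the
components of $\mu_{0}$ are written with the symbol $E$, and (\ref{p3}) is the
shuffle condition. Composability with zero vertex operators is also required
there. It amounts to the convergence of the Taylor series of $\Phi$ and a bound
on its pole order independent of $w'$, so it follows from (\ref{p1}) and
(\ref{dict}). By Lemma \ref{center}, applied to the product $\mu_{\Phi}$ below,
it makes no difference whether points with $\zeta=z_{j}$ are removed from the
regions.}
The coboundary $\delta^{2}_{\half}\Phi$ is the difference of the two sums, and
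$H^{2}_{\half}(V,W)=\ker\delta^{2}_{\half}/\delta C^{1}$.

For $\Phi\in\mathcal{P}(V,W)$, extend $\Phi$ by zero to pairs with an entry in
$W$. Then $\mu_{\Phi}=\mu_{0}+\Phi$ is a product on $A$.

\begin{lemma}\label{cocycle}
The product $\mu_{\Phi}$ satisfies duality if and only if
$\Phi\in\ker\delta^{2}_{\half}$. In that case it makes $A$ a $D$-split
square-zero extension $A_{\Phi}$ of $V$ by $W$.
\end{lemma}

\begin{proof}
We may take each $a_{i}$ homogeneous and in $V$ or $W$, and $a'$ in $V'$ or
$W'$. If at least two of the $a_{i}$ lie in $W$, all the series vanish. If
exactly one does, Lemma \ref{duality} lets us assume that it is $a_{3}$, and
then duality is the axiom for the module $W$. If all $a_{i}$ lie in $V$ and
$a'\in V'$, the series $S_{i}$ are those of $V$ and have a common sum.

There remains the case $a_{i}=v_{i}\in V$, $a'=w'\in W'$. Here $S_{1}$ and
$S_{3}$ are, term by term, (\ref{left}) and (\ref{right}). So
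$\Phi\in\ker\delta^{2}_{\half}$ means that $S_{1}$ and $S_{3}$ always have a
common sum. Exchanging $(v_{1},z_{1})$ with $(v_{2},z_{2})$ fixes $S_{3}$ and
turns $S_{1}$ into $S_{2}$, so $S_{2}$ then has that sum too. Lemma
\ref{duality} now gives the first assertion.

Suppose that duality holds, and let $Y$ correspond to $\mu_{\Phi}$. We must find
a vacuum. Since $D\one=0$, the operator $T=Y(\one,x)$ is independent of $x$ and
preserves weights. The operator $T-1$ maps $A$ into $W$ and kills $W$, so
$(T-1)^{2}=0$. Duality for the triples $(\one,\one,a)$ gives
$Y(T\one,x)=T^{2}$. Hence the vector $\one_{\Phi}=2\one-T\one\in\one+W_{(0)}$
satisfies
\[
Y(\one_{\Phi},x)=2T-T^{2}=1.
\]
By (\ref{skew}), $Y(a,x)\one_{\Phi}=e^{xD}a$. So $A$ is a grading-restricted
vertex algebra with vacuum $\one_{\Phi}$ and with $L(-1)=D$. By construction,
the projection $A\to V$ is a square-zero extension by $W$, and the inclusion of
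$V$ is a section commuting with $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ be a $D$-split extension. A section commuting with $D$ identifies
$\Lambda$ with $A$, compatibly with $L(0)$ and $D$. By the definition of an
extension, the product of $\Lambda$ agrees with $\mu_{0}$ on $V\times W$ and
$W\times W$, and modulo $W$ on $V\times V$. By (\ref{p3}) it also agrees with
$\mu_{0}$ on $W\times V$. So it equals $\mu_{\Phi}$ for some
$\Phi\in\mathcal{P}(V,W)$, and $\Phi$ is a cocycle by Lemma \ref{cocycle}. A
vacuum is determined by the product, since $Y(c,x)=1$ implies
$c=Y(c,x)\one|_{x=0}=\one$. Therefore $\Lambda=A_{\Phi}$.

An equivalence $h:A_{\Phi}\to A_{\Phi'}$ commutes with $L(0)$ and $D$ and
induces the identity on $W$ and $V$. So $h(v+w)=v+g(v)+w$ for some $g\in C^{1}$.
Conversely, a map of this form is an equivalence if and only if
$h\mu_{\Phi}(a,b)=\mu_{\Phi'}(ha,hb)$ for all $a$ and $b$, because it then
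preserves the vacuum as well. This equation always holds when $a$ or $b$ lies in
$W$. For $u,v\in V$ it reads
\[
\Phi(u,v)+g\mu_{0}(u,v)=\Phi'(u,v)+\mu_{0}(u,g(v))+\mu_{0}(g(u),v),
\]
which by (\ref{delta}) is $\Phi-\Phi'=\delta g$. Hence $\Phi\mapsto A_{\Phi}$
induces the required bijection.
\end{proof}

\section{First order deformations and extensions}

We turn to Theorem \ref{deform}. The definition of a deformation omits
(\ref{D}), so we first recall why (\ref{D}) follows from the other axioms of a
vertex algebra. In duality for $(a,\one,b)$, the coefficient of $z_{12}$ gives
$Y(Da,x)=\frac{d}{dx}Y(a,x)$. Hence $Y(a,x)\one=e^{xD}a$. Duality for
$(a,b,\one)$ now gives $E(Y(a,z_{1})e^{z_{2}D}b)=e^{z_{2}D}Y(a,z_{12})b$, and
the coefficient of $z_{2}$ gives $[D,Y(a,x)]=\frac{d}{dx}Y(a,x)$.

\begin{proof}[Proof of Theorem \ref{deform}]
Let $K=\C[t]/(t^{2})$, with $t$ of weight $0$, and extend $Y_{t}$ to
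$K\otimes V=V\oplus tV$ by $K$-bilinearity. By the preceding paragraph, a
deformation is the same thing as a $K$-bilinear grading-restricted vertex
algebra structure on $V\oplus tV$ that has vacuum $\one$ and reduces to $Y$
modulo $t$. Such a structure is a square-zero extension of $V$ by $tV\cong V$.

Every extension $\Lambda$ of $V$ by $V$ arises in this way. Choose a section $s$
with $s(\one)=\one$, and use it to identify $\Lambda$ with $V\oplus tV$. For
$u,v\in V$ we have $Y_{\Lambda}(u,x)tv=tY(u,x)v$ and $Y_{\Lambda}(tu,x)tv=0$ by
definition, and $Y_{\Lambda}(tu,x)v=tY(u,x)v$ by (\ref{skew}). So $Y_{\Lambda}$
is $K$-bilinear. The grading-preserving maps of $V\oplus tV$ that induce the
identity on $tV$ and on the quotient are exactly the maps $1+tg$ with $g$
grading-preserving. Since a vacuum is determined by the vertex operators, the
two notions of equivalence coincide.

If a deformation fixes $D$, the inclusion of $V$ is a section commuting with
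$D$. Conversely, let $s$ be a section commuting with $D$, and put
$w=s(\one)-\one$. Then $w\in\ker p$ has weight $0$ and $Dw=0$. So
$N=Y_{\Lambda}(w,x)$ is independent of $x$, commutes with $L(0)$ and $D$, and
takes values in $\ker p$. Also $Ns(\one)=w$. Thus $s'=s-Ns$ is a section that
commutes with $D$ and preserves the vacuum. The deformation defined by $s'$
fixes $D$, because $Y_{\Lambda}(s'v,x)\one=e^{xD}s'v=s'(Y(v,x)\one)$.
\end{proof}

\section{Existence of sections and a counterexample}

It remains to prove Theorem \ref{split}.

\begin{proof}[Proof of part {\rm(a)}]
We may assume that $\one\ne0$. We claim that $\one\notin DV$. Otherwise
$\one=Dv$ with $v$ of weight $-1$. The constant term $v_{-1}$ of $Y(v,x)$ then
satisfies $[D,v_{-1}]=1$ by (\ref{D}), so $D^{n}(v_{-1})^{n}\one=n!\,\one$ for
all $n$. This is impossible, since $(v_{-1})^{n}\one$ has weight $-n$ and
vanishes for large $n$.

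The claim and the hypothesis show that $D$ is injective on $V/\C\one$. Let $U$
be a graded complement of $\C\one+DV$ in $V$. Then every vector of $V$ is
uniquely a finite sum $c\one+\sum_{n\ge0}D^{n}u_{n}$ with $c\in\C$ and
$u_{n}\in U$. Existence follows by induction on the weight, and uniqueness from
the injectivity just noted. Given an extension $\Lambda$, choose a
grading-preserving lift $s:U\to\Lambda$, and put $s(\one)=\one$ and
$s(D^{n}u)=D^{n}s(u)$. This is a section commuting with $D$.

Finally, let $V$ have a conformal vector $\omega$, and let $Dv=0$. Then $Y(v,x)$
is constant, so $Y(\omega,x)v$ has no pole by (\ref{skew}). Hence $L(0)v=0$. So
$V_{(0)}=\C\one$ implies $\ker D=\C\one$.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
We use Borcherds' construction \cite{B}. A finite-dimensional $\Z$-graded
commutative associative unital algebra with a derivation $d$ of weight $1$ is a
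grading-restricted vertex algebra, with $Y(u,x)v=(e^{xd}u)v$ and $D=d$. (All
three series in the duality axiom equal
$\langle a',(e^{z_{1}d}a_{1})(e^{z_{2}d}a_{2})a_{3}\rangle$.) Take
\[
V=\C\one\oplus\C a\oplus\C b,\qquad\mathrm{wt}\,a=2,\quad\mathrm{wt}\,b=3,
\qquad a^{2}=ab=b^{2}=0,
\]
with the zero derivation.

Let $\Phi\in C^{2}_{\half}(V,V)$ be a cocycle. By (\ref{p1}) it is independent
of $z_{1}$ and $z_{2}$. By (\ref{p2}) and (\ref{p3}) it is then a symmetric,
weight-preserving map $V\otimes V\to V$. Since $V$ has no weight above $3$, it
vanishes when both arguments lie in $\C a\oplus\C b$. The equality of
(\ref{left}) and (\ref{right}) for $(\one,\one,v)$ gives
$\Phi(\one,v)=\Phi(\one,\one)v=cv$, where $\Phi(\one,\one)=c\one$. So
$\Phi(u,v)=c\,uv$ for all $u$ and $v$, that is, $\Phi=\delta(c1_{V})$. Hence
$H^{2}_{\half}(V,V)=0$.

The algebra $K\otimes V$, with $K=\C[t]/(t^{2})$, has the two $K$-linear
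derivations $0$ and $d$ of weight $1$, where $da=tb$ and $db=0$. Both vanish on
$tV$ and take values in $tV$. So both make $K\otimes V$ a square-zero extension
of $V$ by the module $tV\cong V$. The operator $L(-1)$ is zero in the first and
nonzero in the second, so the two extensions are not equivalent. The second
corresponds to the deformation with $\Psi(a,x)\one=xb$ and $\Psi=0$ on all other
pairs of basis vectors.
\end{proof}

\end{document}
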